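\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\DeclareMathOperator{\kiss}{Kiss}
\DeclareMathOperator{\length}{length}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the kissing bound for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fortier Bourque and Petri, which bounds the number of shortest cycles in a connected graph and identifies the extremal graphs as the Moore graphs. We group the cycles through a vertex by their antipodal points, and we measure the ball about that vertex by its length. This yields the bound and both directions of the equality case at once, for odd and even girth alike. We also shorten their proof that certain Ramanujan graphs have super-linear kissing numbers.
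\end{abstract}

\maketitle

\section{Introduction}

The \emph{girth} of a graph $G$ is the least length of a cycle in $G$, and the \emph{kissing number} $\kiss(G)$ counts the oriented cycles of that length. Our graphs are finite and may have loops and multiple edges. We assume that they contain a cycle, so that the girth is finite.

According to the \emph{Moore bound}, the number of vertices of a $d$-regular graph of girth $g$ is at least
\begin{equation}\label{eq:moore}
M(d,g)=\sum_{i=0}^{g-1}(d-1)^{\floor{i/2}},
\end{equation}
and the \emph{Moore graphs} are the regular graphs with exactly this many vertices. Adding consecutive terms in pairs recovers the customary expressions, $2\sum_{j=0}^{(g-2)/2}(d-1)^j$ for even $g$ and $1+d\sum_{j=0}^{(g-3)/2}(d-1)^j$ for odd $g$.

The purpose of this note is to simplify the proof of the main theorem of \cite{FBP}.

\begin{thm}[Fortier Bourque--Petri]\label{thm:main}
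Every connected graph $G$ with $n$ vertices, maximal degree $d$ and girth $g$ satisfies
\[
\kiss(G)\leq \frac{nd(d-1)^{\floor{g/2}}}{g}.
\]
The two sides are equal precisely when $G$ is a Moore graph.
\end{thm}

Earlier bounds, in terms of the numbers of vertices and edges, are due to Teo and Koh \cite{TK} and to Azarija and Klav\v{z}ar \cite{AK}. For regular simple graphs, the number of shortest cycles through an edge was bounded by Jajcay, Kiss and Miklavi\v{c} \cite{JKM} and by Poto\v{c}nik and Vidali \cite{PV}, and the number through a vertex by Jajcay, Jooken and Porups\'anszki \cite[Proposition 1]{JJP}. These last three papers state their bounds for graphs in which the shortest cycles are evenly distributed.

We also work one vertex at a time. Let $\kiss_v(G)$ be the number of shortest oriented cycles that pass through the vertex $v$. Since $\sum_v \kiss_v(G)=g\kiss(G)$, Theorem \ref{thm:main} follows by summing the next statement over all vertices.

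\begin{thm}\label{thm:local}
Let $v$ be any vertex of a connected graph $G$ with maximal degree $d$ and girth $g$. Then
\[
\kiss_v(G)\leq d(d-1)^{\floor{g/2}},
\]
and the two sides are equal precisely when $G$ is a Moore graph.
\end{thm}

For regular simple graphs, this also follows from the argument in \cite{JJP}, so our contribution is the proof. In \cite{FBP,JJP,PV}, Moore graphs are recognized by counting the vertices of a tree, and the count depends on the parity of $g$. We measure the \emph{length} of the ball of radius $g/2$ about $v$, which is given by one formula for all $g$. The theorem then reduces to the observation that the number of shortest paths from $v$ to a point at distance $g/2$ is at most the degree of that point. The proof is in Section \ref{sec:proof} and uses no outside result, not even the Moore bound.

The second theorem of \cite{FBP} concerns the $(p+1)$-regular Ramanujan graphs $X^{p,q}$ of Lubotzky, Phillips and Sarnak \cite{LPS}. We write $|X|$ for the number of vertices of $X$.

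\begin{thm}[Fortier Bourque--Petri]\label{thm:LPS}
Fix a prime $p\equiv 1 \bmod 4$. Then $\kiss(X^{p,q})=|X^{p,q}|^{4/3+o(1)}$ as $q$ tends to infinity along a suitable sequence of primes.
\end{thm}

Section \ref{sec:LPS}, which is independent of Section \ref{sec:proof}, derives it more quickly from the same classical number theory as in \cite{FBP}. We end with a question in Section \ref{sec:question}.

\section{Proof of the bound}\label{sec:proof}

We regard $G$ as a metric space in which every edge has length $1$. The degree $\deg(w)$ of a point $w$ is the number of directions in which one can leave $w$, so it equals $2$ in the interior of an edge. A \emph{geodesic} is a path that never backtracks. It may end inside an edge, and it need not be a shortest path.

In a tree, a geodesic is determined by its endpoints. The union of two distinct geodesics with the same endpoints therefore contains a cycle, which gives the only property of the girth that we need:
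\begin{itemize}
\item[$(*)$] \emph{Two distinct geodesics with the same endpoints have total length at least $g$. If their total length is $g$, they are complementary arcs of a shortest cycle.}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $B$ be the set of points at distance at most $g/2$ from $v$, and $S$ the finite set of points at distance exactly $g/2$. Let $N(t)$ be the number of geodesics of length $t$ that start at $v$. If $t$ is not an integer, such a geodesic chooses a direction at $v$ and then at $\floor{t}$ further vertices, so
\begin{equation}\label{eq:N}
N(t)\leq d(d-1)^{\floor{t}},
\end{equation}
with equality if and only if all vertices within distance $t$ of $v$ have degree $d$. By $(*)$, these geodesics are shortest paths when $t\leq g/2$, and they have distinct endpoints when $t<g/2$.

For $w\in S$, let $a(w)\geq 1$ be the number of shortest paths from $v$ to $w$. By $(*)$, any two of them form a shortest cycle. In particular they reach $w$ from different directions, so $a(w)\leq\deg(w)$. Conversely, a shortest oriented cycle through $v$ splits at its halfway point into an ordered pair of such paths. Hence
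\begin{equation}\label{eq:chain}
\begin{split}
\kiss_v(G)=\sum_{w\in S}a(w)\bigl(a(w)-1\bigr)
&\leq\sum_{w\in S}a(w)\bigl(\deg(w)-1\bigr)\\
&=N\bigl(\tfrac g2+\tfrac14\bigr)\leq d(d-1)^{\floor{g/2}}.
\end{split}
\end{equation}

The first inequality is an equality if and only if every direction at every point of $S$ leads towards $v$. Each direction leads either towards $v$ or away from it, and $G$ is connected, so this is equivalent to $B=G$. The second is an equality if and only if all vertices in $B$ have degree $d$. Thus the bound is attained exactly when $G$ is $d$-regular and $B=G$.

Finally, if $G$ is $d$-regular with $n$ vertices, then
\begin{equation}\label{eq:length}
\length(B)=\int_0^{g/2}N(t)\,dt=\frac d2\sum_{i=0}^{g-1}(d-1)^{\floor{i/2}}=\frac d2\,M(d,g),
\end{equation}
whereas $\length(G)=\frac d2\,n$. As $B$ is closed, $B=G$ if and only if $n=M(d,g)$.
\end{proof}

\begin{rem}
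Since $B\subseteq G$, equation \eqref{eq:length} also proves the Moore bound.
\end{rem}

It remains to say what is shared with the earlier proofs and what has been removed. The estimate \eqref{eq:N} and the use of metric balls of radius $g/2$ are both in \cite{FBP}. There, the inequality rests on a lemma about the overlap of two shortest cycles. A second argument, in a ball whose center depends on the parity of $g$, shows that equality forces a Moore graph by appealing to the usual proof of the Moore bound. A third argument, which closes up walks and examines their homotopy classes, gives the converse. All three are replaced here by the inequality $a(w)\leq\deg(w)$ and the computation \eqref{eq:length}.

Counting cycles by their antipodes is not new either. It is used in \cite{AK}, and sums of the form $\sum\binom{a(w)}{2}$ are used to bound the order of a graph from below in \cite{AKP,JJP}. For odd $g$, our first sum in \eqref{eq:chain} amounts to the count of edges between leaves of the Moore tree in \cite[Proposition 1]{JJP}. For even $g$, that proof passes to a tree centered at an edge and sorts the cycles through $v$ into three classes, a step that \eqref{eq:chain} makes unnecessary. That the even Moore bound can be read off from a vertex is classical (compare \cite[Chapter 23]{Biggs}), and \eqref{eq:length} is a form of that count which covers both parities.

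\section{Ramanujan graphs with many shortest cycles}\label{sec:LPS}

Throughout this section, $p$ and $q$ are primes congruent to $1$ modulo $4$ with $\left(\frac pq\right)=-1$. The proof of Theorem \ref{thm:LPS} in \cite{FBP} goes through the two cases of the girth formula of Biggs and Boshier \cite{BB}, and imposes congruence conditions modulo $16$ on $q$. Both can be avoided by placing $q$ in the right interval.

\subsection{The graphs and the quadratic form}

We quote two published results. The first is the description of $X^{p,q}$ in \cite[Section 3]{LPS}. It is a bipartite Cayley graph on $q(q^2-1)$ vertices, and the geodesics of length $\ell\geq 1$ from the identity to itself correspond bijectively to the pairs $\pm(x,y)\in\ZZ\times\ZZ^3$ that are not divisible by $p$ and satisfy
\begin{equation}\label{eq:form}
x^2+4q^2|y|^2=p^{\ell}.
\end{equation}
For these solutions, $\ell$ is even and $y\neq0$.

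The second concerns the number $r_3(m)$ of vectors $y\in\ZZ^3$ with $|y|^2=m$, for $m\geq1$. For every $\eps>0$,
\begin{equation}\label{eq:r3}
r_3(m)\ll_\eps m^{1/2+\eps}\ \text{ for all } m,
\qquad
r_3(m)\gg_\eps m^{1/2-\eps}\ \text{ for } m\equiv2\bmod4.
\end{equation}
This is the standard consequence of Gauss's formula for $r_3$ and Siegel's theorem on class numbers (see \cite[Chapter 4]{Grosswald} and \cite{Siegel}).

\subsection{The count}

The substitution below is that of \cite[Lemma 1]{BB}. The term $t=2$ appears in \cite{BB,FBP} as a fallback for when the term $t=1$ vanishes. We choose $q$ so that it is always available.

\begin{proof}[Proof of Theorem \ref{thm:LPS}]
Let $R(h)$ be the number of pairs $\pm(x,y)$, divisible by $p$ or not, that solve \eqref{eq:form} with $\ell=2h$ and $y\neq0$. In such a solution $x$ is odd and $q^2$ divides $(p^h-x)(p^h+x)$, while $q$ cannot divide both factors. So for exactly one choice of sign we have $x=p^h-2tq^2$ with $t\in\ZZ$, and the equation becomes $|y|^2=t(p^h-tq^2)$. Therefore
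\begin{equation}\label{eq:R}
R(h)=\sum_{0<t<p^h/q^2}r_3\bigl(t(p^h-tq^2)\bigr).
\end{equation}

Fix a residue class modulo $4p$ that is $1$ modulo $4$ and a non-square modulo $p$. By quadratic reciprocity, its primes satisfy $\left(\frac pq\right)=-1$. By the prime number theorem for arithmetic progressions, for every large $k$ it contains a prime $q$ with
\[
3q^2<p^k<4q^2.
\]
Since $p\geq5$, the sum \eqref{eq:R} is empty for $h<k$. For $h=k$ it has three terms, whose arguments are less than $4q^2$. The argument for $t=2$ is $2(p^k-2q^2)$, which exceeds $2q^2$ and is congruent to $2$ modulo $4$. Thus $R(k)=q^{1+o(1)}$ by \eqref{eq:r3}.

None of the solutions counted by $R(k)$ is divisible by $p$, because $R(k-1)=0$. Hence the shortest nontrivial geodesics from the identity to itself have length $2k$, and there are $R(k)$ of them. By vertex-transitivity, the girth is $2k=O(\log q)$ and
\[
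\kiss(X^{p,q})=\frac{q(q^2-1)R(k)}{2k}=q^{4+o(1)}=|X^{p,q}|^{4/3+o(1)}.\qedhere
\]
\end{proof}

\section{A question}\label{sec:question}

For other primes $q$, the first nonzero sum in \eqref{eq:R} may consist of the single term $r_3(p^h-q^2)$. This term is small if $p^h-q^2$ is small or is divisible by a large power of $4$.

\begin{que}
For fixed $p$, does the conclusion of Theorem \ref{thm:LPS} hold along the sequence of all primes $q\equiv1\bmod4$ with $\left(\frac pq\right)=-1$?
\end{que}

\end{document}
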